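\documentclass{amsart}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\begin{document}
\title[Folding Commutators and Squares]
  {Classifying Minimal Products of Commutators or Squares by Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Comerford and Edmunds that
classifies the minimal expressions of an element of a free group by
commutators or by squares. All cancellation is removed by folding edges of a
graph, and the required automorphism is then obtained from one comparison of
ranks. No surfaces are used.
\end{abstract}
\maketitle

\section{Introduction}\label{se:intro}

The purpose of this note is to simplify the proof of a theorem of
L.~Comerford and C.~Edmunds \cite[Theorem 1]{CE} on the equations
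\begin{equation}
[x_1,y_1]\dots[x_g,y_g]=U\label{eq:or}
\end{equation}
\begin{equation}
x_1^2\dots x_g^2=U\label{eq:nonor}
\end{equation}
in a free group. Under a minimality hypothesis on $g$, the theorem says that
each solution comes, by an automorphism, from a way of spelling $U$ as a
quadratic word without cancellation. We state and prove it in
\S\ref{se:main}. In \S\ref{se:applics} the same method yields the fact about
stabilizers that is quoted in \cite{CE}.

A topological form of the theorem is due to M.~Culler
\cite[Theorem 4.1]{Cul}, whose use of surfaces has been developed further by
M.~Magee and D.~Puder \cite[\S5.2]{MP}. The proof in \cite{CE} adapts a
reduction process of Edmunds \cite{E}; for later processes of this kind, see
I.~Lysenok and A.~Myasnikov \cite{LM} and R.~Chakraborty, I.~Choi, and
B.~Nag \cite{CCN}. In \cite{CE} every step of the process has to be an
automorphism. The delicate step is the removal of a variable whose value has
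become trivial. It calls on the surface of a quadratic word and its Euler
characteristic, a bound on the genus of orientable images of nonorientable
words, and a Whitehead automorphism.

That step does not occur here. We give every variable a value of length one
and remove cancellation by a single move, without asking whether the move is
invertible or what it does to genus and orientability. We need only know that
it is surjective on closed paths. The hypothesis on $U$ is used after all
cancellation is gone, to compare two ranks, and the surjection is then an
isomorphism.

The ingredients are old, and only their arrangement is offered as new. The
move is the fold of J.~Stallings \cite{St}, to whom its surjectivity is also
due. The closest work in technique is that of M.~Bestvina and M.~Feighn
\cite{BF}, who study \eqref{eq:or} by means of folds and of closed paths that
cover each edge of a graph twice. A similar comparison of ranks, for the
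subgroup generated by a solution, is made by Y.~Brodsky \cite[\S1.3]{Br}.

\section{Minimal Products of Commutators or Squares}\label{se:main}

Our terminology is that of \cite{CE}. The groups $H$ and $F$ are free on a
countable set $A$ of {\em constants} and on the infinite set
$X=\{x_1,y_1,x_2,y_2,\dots\}$ of {\em variables}, respectively. A
{\em letter} is a variable or its inverse. Group elements are identified with
reduced words, maps act on the right, and $[x,y]=x^{-1}y^{-1}xy$. The
variables that occur in $W\in F$ form the set $\Var(W)$ and generate the
subgroup $F_W$, and $\Stab(W)$ is the group of automorphisms of $F$ that fix
$W$. The least number of commutators with product $U$ is $\genus^+(U)$, and
the least number of squares is $\genus^-(U)$; the value is $\infty$ if there
is no such product.

An element $W\in F$ is {\em quadratic} if every variable occurs in it twice
or not at all, counting both signs. An unreduced word with this property
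reduces to a quadratic word, since a cancellation removes both occurrences of
a variable. A quadratic word is {\em orientable} if it lies in the commutator
subgroup $F'$, and {\em nonorientable} if it does not. It is {\em redundant}
if some letters $x$ and $y\ne x^{\pm1}$ occur in it, and do so only within
subwords $(xy)^{\pm1}$; otherwise it is {\em irredundant}. A {\em solution}
to $W=U$ is a homomorphism $\psi:F\to H$ with $W\psi=U$. It is
{\em cancellation-free} if the variables of $W$ have nontrivial images and
substituting these in $W$ gives a word that is reduced as written.

By a {\em graph} we mean a finite connected directed graph $\Gamma$ with a
base vertex, whose edges are distinct variables. Loops and multiple edges are
allowed. We read an edge $e$ crossed backwards as $e^{-1}$, so that paths are
words. The closed paths at the base vertex remain such under free reduction,
and they represent a subgroup $\pi(\Gamma)$ of $F$.

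We recall the usual basis of $\pi(\Gamma)$. Choose a spanning tree $T$, let
$Y$ be the set of edges outside $T$, and let $t_u$ be the reduced path in $T$
from the base vertex to $u$. Define $\tau:F\to F$ by $e\tau=t_uet_v^{-1}$ for
each $e\in Y$ running from $u$ to $v$, all other variables being fixed. Since
$\tau$ fixes every $t_u$, it is an automorphism. For an edge $e$ of $T$ the
product $t_uet_v^{-1}$ is trivial. So if $\overline P$ is the result of
erasing the edges of $T$ from $P\in\pi(\Gamma)$, telescoping gives
\begin{equation}\label{eq:tree}
P=\overline P\tau,\qquad\text{and hence}\qquad
\pi(\Gamma)=\langle Y\rangle\tau .
\end{equation}

The one result that we quote is Nielsen's \cite[Proposition I.2.7]{LS}:
{\em a free group of finite rank $r$ cannot be generated by fewer than $r$
elements, and any $r$ elements that generate it form a basis.}

\begin{theorem}[Comerford and Edmunds]\label{th:main}
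Let $1\ne U\in H$, and suppose that either
\begin{itemize}
\item[(a)] $Q=[x_1,y_1]\dots[x_g,y_g]$ and $\genus^+(U)=g$, or
\item[(b)] $Q=x_1^2\dots x_g^2$, $\genus^-(U)=g$, and $\genus^+(U)\ge g/2$.
\end{itemize}
For each solution $\phi$ to $Q=U$ there are an irredundant quadratic word $W$
and a cancellation-free solution $\psi$ to $W=U$ with the following
properties. In case {\rm(a)}, $W$ is orientable and $\genus^+(W)=g$; in case
{\rm(b)}, $W$ is nonorientable and $\genus^-(W)=g$. Whenever $\gamma$ is an
automorphism of $F$ with $W\gamma=Q$, some $\alpha\in\Stab(Q)$ satisfies
$\phi=\alpha\gamma^{-1}\psi$ on $F_Q$.
\end{theorem}

Solutions are compared here on the variables of the equation. This convention
is implicit in \cite{CE}, where the values of unused variables are reassigned
during the proof, and it is necessary. For let $\phi$ send $x_1$ to $ba$,
$y_1$ to $bc$, and all other variables to $1$, so that
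$U=[x_1,y_1]\phi=a^{-1}b^{-1}c^{-1}abc$. No subword of length two is repeated
in $U$, even up to inversion, so $F\psi$ must contain $a$, $b$, and $c$.
Equality on all of $F$ would give $F\psi=\langle ba,bc\rangle$, whose
elements have even length.

The theorem will follow from two lemmas. The first assumes nothing about
genus. The second is the classical easy half of the classification of
quadratic words, and we include its proof for completeness.

\begin{lemma}\label{le:fold}
Let $Q$ be quadratic and let $\phi$ be a solution to $Q=U$. There are a graph
$\Gamma$ and homomorphisms $\theta:F_Q\to F$ and $\psi:F\to H$ such that
\begin{equation}\label{eq:lift}
F_Q\theta=\pi(\Gamma),\qquad \theta\psi=\phi\text{ on }F_Q,\qquad
Q\theta\text{ is quadratic},
\end{equation}
and such that $\psi$ sends variables to constants and is a cancellation-free
solution to $Q\theta=U$.
\end{lemma}

\begin{lemma}\label{le:count}
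A quadratic word $V$ in at most $r$ variables is a product of at most $r/2$
commutators if it is orientable, and of at most $r$ squares if it is not.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $n$ be the rank of $F_Q$, so that $n=2g$ in case (a) and $n=g$ in case
(b). Take $\Gamma$, $\theta$, $\psi$ from Lemma \ref{le:fold}, put
$W=Q\theta$, and let $Y$ and $\tau$ be as in \eqref{eq:tree}. Then
$\theta\tau^{-1}$ maps $F_Q$ onto $\langle Y\rangle$. It sends $Q$ to the
quadratic word $\overline W$, which is therefore orientable in case (a).
Since $U=\overline W\tau\psi$, Lemma \ref{le:count} shows that
$\genus^+(U)\le|Y|/2$ if $\overline W$ is orientable, and that
$\genus^-(U)\le|Y|$ otherwise. The hypotheses thus give $|Y|\ge n$ in both
cases.

By Nielsen's theorem, $|Y|=n$ and $\theta\tau^{-1}:F_Q\to\langle Y\rangle$ is
an isomorphism. Extend it to an automorphism $\sigma$ of $F$ by any bijection
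from $X\setminus\Var(Q)$ to $X\setminus Y$. The automorphism
$\beta=\sigma\tau$ extends $\theta$, so
\begin{equation}\label{eq:beta}
Q\beta=W,\qquad \beta\psi=\phi\text{ on }F_Q .
\end{equation}

If letters $x$, $y$ make $W$ redundant, the automorphism
$\delta:x\mapsto xy^{-1}$, fixing the other variables, turns both subwords
$(xy)^{\pm1}$ into $x^{\pm1}$. Replace $W$, $\beta$, $\psi$ by $W\delta$,
$\beta\delta$, $\delta^{-1}\psi$. The new $W$ is a shorter quadratic word,
\eqref{eq:beta} still holds, and the solution is still cancellation-free
because $x$ now has the value $(x\psi)(y\psi)$. So we may take $W$ to be
irredundant.

By \eqref{eq:beta}, $W$ has the orientability of $Q$ and is a product of $g$
commutators in case (a), or of $g$ squares in case (b). It is not a product
of fewer, since $W\psi=U$. Finally, if $W\gamma=Q$, then $\alpha=\beta\gamma$
lies in $\Stab(Q)$, and $\alpha\gamma^{-1}\psi=\beta\psi=\phi$ on $F_Q$.
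\end{proof}

\begin{proof}[Proof of Lemma \ref{le:fold}]
Fix a homomorphism $\psi$ that sends variables to constants, each constant
being the image of infinitely many variables. There is a pair
$(\Gamma,\theta)$ satisfying \eqref{eq:lift}. Indeed, for $x\in\Var(Q)$ form
$x\theta$ from $x\phi$ by replacing each occurrence of a constant $a$ with a
variable, not used before, that $\psi$ sends to $a$. For $\Gamma$ take a
wedge of circles that spell the nonempty words $x\theta$.

Among the pairs satisfying \eqref{eq:lift}, choose one in which $\Gamma$ has
the fewest edges, and put $W=Q\theta$. Suppose that the solution $\psi$ to
$W=U$ is not cancellation-free. Then $W$ has a subword $e^{-1}f$, where $e$
and $f$ are letters with $e\psi=f\psi$. We have $f\ne e$ because $W$ is
reduced, and $f\ne e^{-1}$ because $e\psi\ne(e\psi)^{-1}$. Since $W$ is a
path, $e$ and $f$ leave a common vertex along different edges. Let them end
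at $u$ and $v$, which may coincide. Form $\Gamma'$ by identifying $f$ with
$e$ and $v$ with $u$, and let $\rho$ be the endomorphism $f\mapsto e$ of $F$
that fixes the other variables. We check the three conditions
\eqref{eq:lift} for $(\Gamma',\theta\rho)$.

Clearly $\pi(\Gamma)\rho\subseteq\pi(\Gamma')$. Conversely, a closed path at
the base vertex of $\Gamma'$, when read in $\Gamma$, can fail to be such a
path only by jumps between $u$ and $v$, possibly at its start or end. Fill
each jump with $e^{-1}f$ or $f^{-1}e$. Since $\rho$ kills these words, we
obtain a preimage in $\pi(\Gamma)$. Thus $F_Q\theta\rho=\pi(\Gamma')$. The
second condition holds because $\rho\psi=\psi$. For the third, substituting
$e$ for $f$ in $W$ produces four occurrences of $e^{\pm1}$, and deleting the
subword $e^{-1}e$ that came from $e^{-1}f$ leaves two. Hence $W\rho$ is
quadratic. As $\Gamma'$ has fewer edges than $\Gamma$, this is a
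contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:count}]
We use induction on $r$ and three standard identities; the first is a case of
the one in \cite[Theorem 1]{BFI}. We may assume that $V\ne1$, and it is
enough to treat a cyclic permutation of $V$.

If $V$ is orientable, take a shortest subword of the form $x^{-1}Sx$ with $x$
a letter. Then $S$ is nonempty and contains no variable twice. Writing $S$ as
$y^{-1}B$ with $y$ a letter, we see that $V$ has a cyclic permutation
\[
x^{-1}y^{-1}BxCyD=[CBx,\;CyB^{-1}C^{-1}]\;CBD .
\]
Here $CBD$ reduces to an orientable quadratic word in at most $r-2$
variables, and induction applies.

If $V$ is nonorientable, it has a cyclic permutation
\[
xBxC=(xB)^2\,B^{-1}C ,
\]
where $x$ is a letter and $B^{-1}C$ reduces to a quadratic word in at most
$r-1$ variables. By induction, $B^{-1}C$ is a product of at most $r-1$
squares, in which case we are done, or of $k\le(r-1)/2$ commutators. In the
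latter case, $k$ applications of
\[
x^2[y,z]=(x^2y^{-1}x^{-1})^2\,(xyx^{-1}z^{-1}x^{-1})^2\,(xz)^2
\]
turn one square followed by $k$ commutators into $2k+1\le r$ squares.
\end{proof}

\section{An Application to Stabilizers}\label{se:applics}

In \cite{CE} the stabilizers of $Q$ in $F$ and in $F_Q$ are used
interchangeably, on the strength of a theorem of G.~Rosenberger. The fact
needed, which belongs to the theory begun by H.~Zieschang \cite{Z}, also
follows from Lemma \ref{le:fold}. It shows that the $\alpha$ of Theorem
\ref{th:main} restricts to an automorphism of $F_Q$, so that our proof covers
both meanings of $\Stab(Q)$.

\begin{corollary}
Let $Q=[x_1,y_1]\dots[x_g,y_g]$ or $Q=x_1^2\dots x_g^2$. Every endomorphism
$\phi$ of $F$ that fixes $Q$ restricts to an automorphism of $F_Q$.
\end{corollary}

\begin{proof}
Let $n$ be the rank of $F_Q$, and apply Lemma \ref{le:fold} with $H=F$,
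$A=X$, and $U=Q$. The map $\psi$ carries the quadratic word $W=Q\theta$
letter by letter to $Q$, so $W$ is $Q$ with its variables renamed. A path of
the form $[x,y]$ or $x^2$ consists of loops at a single vertex. Hence the $n$
variables of $W$ are loops at the base vertex of $\Gamma$, and so belong to
the basis $Y\tau$ of $\pi(\Gamma)$ given by \eqref{eq:tree}. They are the
whole basis, because $\pi(\Gamma)=F_Q\theta$ is generated by $n$ elements.
Thus $F_Q\phi=F_W\psi=F_Q$, and $\phi$ is injective on $F_Q$ by Nielsen's
theorem.
\end{proof}

\end{document}
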